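# Safety, Deadlock-Freedom, and Liveness under Crash-Stop Failures: A Direct Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Barwell, Hou, Yoshida, and Zhou on asynchronous multiparty session types with crash-stop failures states that local types associated with a global type are safe, deadlock-free, and live, for any choice of reliable roles. Their proof simulates each step of an execution in a transition system on runtime global types. We give a short proof that needs neither runtime global types nor a simulation. It fixes an entire fair execution, and reads a single route through the original global type off the messages that were sent. The theorem is proved at full strength, with recursion, full merging, subtyping, and arbitrary crashes of unreliable roles.

The new proof also closes a gap, since the step-by-step correspondence used in the original proof fails as printed. A small extension covers all runtime global types reachable from design-time ones.

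*Key words and phrases:* Session Types, Crash-Stop Failures, Projection, Liveness.

## 1. Introduction

**Background.** In multiparty session types (MPST) [4, 13], a protocol is written as a *global type* and *projected* to one *local type* per role. Barwell *et al.* [1, 2] extend this method to asynchronous systems in which any role outside a chosen set $\mathscr R$ may crash. A receiver detects a crash once it has exhausted the sender's messages, and then takes a branch labelled $\mathsf{crash}$. Their main theorem, *Safety, Deadlock-Freedom, and Liveness by Projection* [1, Thm. 4.31; 2, Thm. 20], says that this method is correct.

Their proof keeps a global type in step with the execution. This requires runtime syntax for messages in transit and crashed roles, a role removal operator, eight global transition rules, and invariants for annotations and queues. Two operational correspondence theorems follow, and then a separate argument for each of the three properties. More than twenty auxiliary statements support the development. We know of no other proof of the theorem.

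**This Paper.** Most of that machinery records the order in which independent events happen, and the theorem does not depend on this order. We fix a whole fair execution and keep only the sequence of actions of each role. We then walk down the global type. At each transmission, the sender's next action selects a branch, and FIFO order forces the receiver to take the same one. If the sender crashed without a next action, the receiver is forced to take the $\mathsf{crash}$ branch.

The walk shows that every role follows one common route through the global type, and that every surviving role follows all of it (Theorem 4.6). The three properties are quick consequences (Theorem 4.7). Besides the walk, we need one syntactic lemma on projection and two observations on queues and fairness. We use the definitions of [1] and none of its results. Its process calculus plays no part in the theorem and is not treated here.

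**Outline.**

**Section 2** illustrates the argument on an example.

**Section 3** recalls types, configurations, and the three properties.

**Section 4** proves the main theorem. The syntactic lemma is proved in Appendix A.

**Section 5** concerns runtime global types, and is not needed for the main theorem. It gives a counterexample to the completeness theorem of [1], and extends our result to runtime types.

We compare with earlier work in **Section 6** and conclude in **Section 7**.

## 2. Overview

An unreliable sensor $\mathtt s$ sends values to a reliable collector $\mathtt c$, which reports to a reliable monitor $\mathtt m$:

$$G=\mu\mathbf t.\ \mathtt s\to\mathtt c:\{\ \mathtt{val}.\ \mathtt c\to\mathtt m:\mathtt{log}.\ \mathbf t,\quad \mathsf{crash}.\ \mathtt c\to\mathtt m:\mathtt{alarm}.\ \mathsf{end}\ \}.$$

Suppose that $\mathtt s$ sends two values and crashes before $\mathtt c$ has read either. A step-by-step simulation must unfold $G$, mark two messages as in transit, and rewrite the remainder to record the crash.

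We record only what $\mathtt c$ will find on its channel from $\mathtt s$, namely the *stream*

$$\mathtt{val}\cdot\mathtt{val}\cdot\mathsf{crash}\cdot\mathsf{crash}\cdots$$

The $k$-th time our walk through $G$ meets a transmission from $\mathtt s$ to $\mathtt c$, it takes the branch named by the $k$-th entry of this stream. The resulting *route* is

$$\mathtt s{\to}\mathtt c{:}\mathtt{val},\quad \mathtt c{\to}\mathtt m{:}\mathtt{log},\quad \mathtt s{\to}\mathtt c{:}\mathtt{val},\quad \mathtt c{\to}\mathtt m{:}\mathtt{log},\quad \mathtt s{\to}\mathtt c{:}\mathsf{crash},\quad \mathtt c{\to}\mathtt m{:}\mathtt{alarm}.$$

In a fair execution, $\mathtt c$ and $\mathtt m$ perform exactly their parts of this route, and $\mathtt s$ performs a prefix of its part. The timing of the crash relative to the actions of $\mathtt c$ and $\mathtt m$ is irrelevant.

## 3. Asynchronous Multiparty Session Types with Crash-Stop Failures

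The definitions in this section are those of [1, §4], with choices indexed by their messages. We fix a finite set of roles and a subset $\mathscr R$ of *reliable* roles.

### 3.1. Global and Local Types

A *message* $M$ is either a label with a payload type, or the special label $\mathsf{crash}$. We let $A$ range over finite sets of messages with distinct labels that contain some message other than $\mathsf{crash}$. Global and local types are given by

$$
\begin{aligned}
G&::=\ p\to q:\{M.G_M\}_{M\in A}\ \mid\ \mu\mathbf t.G\ \mid\ \mathbf t\ \mid\ \mathsf{end}\qquad(p\ne q)\\
T&::=\ q\oplus\{M.T_M\}_{M\in A}\ \mid\ p\,\&\{M.T_M\}_{M\in A}\ \mid\ \mu\mathbf t.T\ \mid\ \mathbf t\ \mid\ \mathsf{end}\ \mid\ \mathsf{stop}.
\end{aligned}
$$

An internal choice ($\oplus$) never contains $\mathsf{crash}$, whereas an external choice ($\&$) may. Recursion is guarded, and types are closed unless we say otherwise. We write $\mathrm{unf}(G)$ for the result of unfolding the leading binders of $G$. Projection and merging operate on possibly open terms. Everywhere else, a local type is identified with the tree to which it unfolds.

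**Definition 3.1** (Projection). The partial function $G{\upharpoonright}r$ is defined by $\mathbf t{\upharpoonright}r=\mathbf t$, $\mathsf{end}{\upharpoonright}r=\mathsf{end}$, and

$$
(p\to q:\{M.G_M\}_{M\in A}){\upharpoonright}r=
\begin{cases}
q\oplus\{M.(G_M{\upharpoonright}r)\}_{M\in A\setminus\{\mathsf{crash}\}}&\text{if } r=p,\\
p\,\&\{M.(G_M{\upharpoonright}r)\}_{M\in A}&\text{if } r=q\text{ and }(p\in\mathscr R\text{ or }\mathsf{crash}\in A),\\
\sqcap_{M\in A}\,(G_M{\upharpoonright}r)&\text{if } r\notin\{p,q\},
\end{cases}
$$

$$
(\mu\mathbf t.G){\upharpoonright}r=
\begin{cases}
\mu\mathbf t.(G{\upharpoonright}r)&\text{if $r$ occurs in $G$, or $\mu\mathbf t.G$ is open},\\
\mathsf{end}&\text{otherwise.}
\end{cases}
$$

The *full merge* $\sqcap$ is defined in the following cases only.

- Two external choices from the same role merge to the union of their branches. Continuations of common messages are merged.
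- Two internal choices to the same role, with the same messages, merge branch by branch.
- $\mu\mathbf t.S\sqcap\mu\mathbf t.S'=\mu\mathbf t.(S\sqcap S')$, $\ \mathbf t\sqcap\mathbf t=\mathbf t$, and $\mathsf{end}\sqcap\mathsf{end}=\mathsf{end}$.

**Definition 3.2** (Subtyping). The relation $\leqslant$ is the largest one such that $T\leqslant T'$ implies one of the following.

- Both types are $\mathsf{end}$, or both are $\mathsf{stop}$.
- $T=q\oplus\{M.T_M\}_{M\in A}$ and $T'=q\oplus\{M.T'_M\}_{M\in A'}$, where $A\subseteq A'$ and $T_M\leqslant T'_M$ for $M\in A$.
- $T=p\,\&\{M.T_M\}_{M\in A}$ and $T'=p\,\&\{M.T'_M\}_{M\in A'}$, where $A\supseteq A'$ and $T_M\leqslant T'_M$ for $M\in A'$.

The identity and the composite ${\leqslant}\circ{\leqslant}$ satisfy these clauses, so $\leqslant$ is a preorder. In [1], the last clause has two further side conditions on $\mathsf{crash}$. Omitting them enlarges $\leqslant$, and so only strengthens our theorem. Writing $T\leqslant G{\upharpoonright}r$ always includes the assertion that $G{\upharpoonright}r$ is defined.

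### 3.2. Semantics of Configurations

A *configuration* $\Gamma;\Delta$ gives each role $r$ a local type $\Gamma(r)$, and each pair of roles a queue $\Delta(p,q)$. A queue is a finite sequence of messages, or is *unavailable*, written $\oslash$. We set $\oslash\cdot M=\oslash$, and write $\Delta_\epsilon$ when all queues are empty. A partial context $\Gamma$ is padded with $\mathsf{end}$.

**Definition 3.3** (Transitions). There are four kinds of transition.

| Action | Enabled when | Effect |
|---|---|---|
| $p$ sends $M$ to $q$ | $\Gamma(p)=q\oplus\{N.T_N\}_{N\in A}$ and $M\in A$ | $\Gamma(p):=T_M$ and $\Delta(p,q):=\Delta(p,q)\cdot M$ |
| $q$ receives $M$ from $p$ | $\Gamma(q)=p\,\&\{N.T_N\}_{N\in A}$, $M\in A$, and $\Delta(p,q)=M\cdot\tau$ | $\Gamma(q):=T_M$ and $\Delta(p,q):=\tau$ |
| $q$ detects the crash of $p$ | $\Gamma(q)=p\,\&\{N.T_N\}_{N\in A}$, $\mathsf{crash}\in A$, $\Gamma(p)=\mathsf{stop}$, and $\Delta(p,q)=\epsilon$ | $\Gamma(q):=T_{\mathsf{crash}}$ |
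| $p$ crashes | $p\notin\mathscr R$ and $\Gamma(p)\notin\{\mathsf{end},\mathsf{stop}\}$ | $\Gamma(p):=\mathsf{stop}$ and $\Delta(r,p):=\oslash$ for all $r$ |

An *input of $q$ from $p$* is a transition of the second or third kind. *Reachability* refers to all four kinds.

**Definition 3.4** (Association). We write $\Gamma\sqsubseteq_{\mathscr R}G$ if $\Gamma(r)\leqslant G{\upharpoonright}r$ for every role $r$ occurring in $G$, and $\Gamma(r)=\mathsf{end}$ for all other roles.

### 3.3. Properties of Configurations

**Definition 3.5** (Safety). A configuration is *$\mathscr R$-safe* if every configuration $\Gamma;\Delta$ reachable from it satisfies the following whenever $\Gamma(q)$ is an external choice from $p$.

- (S1) If $\Delta(p,q)$ is available and non-empty, then $q$ can receive from $p$.
- (S2) If $\Delta(p,q)=\epsilon$ and $\Gamma(p)=\mathsf{stop}$, then $q$ can detect the crash of $p$.

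This is the largest safety property in the sense of [1, Def. 4.24]. The unfolding clause of that definition is automatic on trees.

**Definition 3.6** (Deadlock-Freedom). A configuration is *$\mathscr R$-deadlock-free* if it is $\mathscr R$-safe and the following holds in every reachable configuration with no transitions. Each role either has type $\mathsf{end}$ and empty incoming queues, or has type $\mathsf{stop}$ and unavailable incoming queues.

**Definition 3.7** (Fairness and Liveness). A *non-crashing path* is a finite or infinite sequence of consecutive transitions of the first three kinds. It is *fair* if the following hold at each of its configurations.

- If $p$ can send to $q$, then $p$ subsequently sends some message to $q$.
- If a reception or detection is enabled, then it is subsequently performed.

It is *live* if the following hold at each of its configurations.

- (L1) The message at the head of any available queue is subsequently received.
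- (L2) A role whose type is an external choice from $p$ subsequently makes an input from $p$.

A configuration is *$\mathscr R$-live* if it is $\mathscr R$-safe and every fair non-crashing path from every reachable configuration is live.

In [1], a path lists configurations and leaves the actions implicit. This makes no difference. A step can be attributed to two roles only if it leaves the configuration unchanged, and such a step can be repeated once for each role.

## 4. Relating Fair Runs and Global Types

We write $u\preceq v$ when the sequence $u$ is a prefix of the sequence $v$. Both may be infinite.

### 4.1. Routes of Global Types

**Definition 4.1** (Routes and Views). If $\mathrm{unf}(G)=p\to q:\{M.G_M\}_{M\in A}$, then each $M\in A$ gives an *edge* $p{\to}q{:}M$ from $G$ to $G_M$. A *route* of $G$ is a sequence of consecutive edges starting at $G$. A finite route $\pi$ leads to a global type $G_\pi$. A route is *maximal* if it is infinite or $\mathrm{unf}(G_\pi)=\mathsf{end}$.

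The *view* $\pi{\upharpoonright}r$ is obtained from $\pi$ by replacing each edge $r{\to}q{:}M$ with $q!M$, replacing each edge $p{\to}r{:}M$ with $p?M$, and deleting all other edges.

The next lemma contains everything we need about projection.

**Lemma 4.2** (Projection along Routes). *If $r$ does not occur in $G$, then $G{\upharpoonright}r=\mathsf{end}$. Moreover, whenever $T\leqslant G{\upharpoonright}r$, the following hold.*

1. *Suppose that $\mathrm{unf}(G)=p\to q:\{M.G_M\}_{M\in A}$.*
   - *(a) If $r=p$, then $T=q\oplus\{M.T_M\}_{M\in A'}$, where $A'\subseteq A$ and $T_M\leqslant G_M{\upharpoonright}r$ for $M\in A'$.*
   - *(b) If $r=q$, then $T=p\,\&\{M.T_M\}_{M\in A'}$, where $A'\supseteq A$ and $T_M\leqslant G_M{\upharpoonright}r$ for $M\in A$. If also $p\notin\mathscr R$, then $\mathsf{crash}\in A$.*
   - *(c) Otherwise, $T\leqslant G_M{\upharpoonright}r$ for every $M\in A$.*
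2. *If $\pi{\upharpoonright}r$ is empty for some maximal route $\pi$ of $G$, then $T=\mathsf{end}$.*

*Proof.* By structural inductions on types, given in Appendix A. ∎

### 4.2. Histories of Fair Runs

A *fair run* is a finite sequence of transitions followed by a fair non-crashing path. Fix a fair run from $\Gamma;\Delta_\epsilon$, and let $F$ be the set of roles that crash in it. Thus $F\cap\mathscr R=\emptyset$.

**Definition 4.3** (Histories and Streams). The *history* $w_r$ lists the actions of $r$ in the run, omitting its own crash. We write $q!M$ for sending $M$ to $q$, $p?M$ for receiving $M$ from $p$, and $p?\mathsf{crash}$ for detecting the crash of $p$. For finite $u\preceq w_r$, we write $T_r(u)$ for the type reached from $\Gamma(r)$ by the actions $u$.

The *stream* $s(p,q)$ lists all messages that $p$ sends to $q$ in the run. If $p$ ever has type $\mathsf{stop}$, they are followed by infinitely many copies of $\mathsf{crash}$.

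**Lemma 4.4** (FIFO). *If $q$ makes a $k$-th input from $p$, then that input is $p?M$, where $M$ is the $k$-th entry of $s(p,q)$.*

*Proof.* Until $q$ crashes, $\Delta(p,q)$ holds the messages sent and not yet received, in order. A detection requires that $p$ has stopped and that this queue is empty. It therefore comes after the reception of every message that $p$ ever sends to $q$. ∎

**Lemma 4.5** (Next Action). *Let $u\preceq w_r$ be finite, and assume that $r\notin F$ or $u\ne w_r$.*

1. *If $T_r(u)=q\oplus\{N.T_N\}_{N\in A}$, then $u\cdot q!M\preceq w_r$ for some $M\in A$.*
2. *If $T_r(u)=p\,\&\{N.T_N\}_{N\in A}$, $u$ contains $k$ inputs from $p$, and entry $k+1$ of $s(p,q)$ with $q=r$ is a message $M\in A$, then $u\cdot p?M\preceq w_r$.*

*Proof.* If $u\neq w_r$, then the next action of $r$ is one that $T_r(u)$ permits. This gives (1), and by Lemma 4.4 it gives (2).

Suppose instead that $u=w_r$. Then $r\notin F$, so from some point on $r$ keeps the type $T_r(u)$. In case (1), a send is enabled from then on. In case (2), Lemma 4.4 shows that $r$ has read exactly the first $k$ entries of the stream. If $M\ne\mathsf{crash}$, then $M$ is eventually at the head of the queue, and stays there. If $M=\mathsf{crash}$, then eventually $p$ has stopped and the queue stays empty. In all cases, an action of $r$ is enabled from some point on. By fairness, $r$ acts again, contradicting $u=w_r$. ∎

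### 4.3. Conformance

**Theorem 4.6** (Conformance). *Let $\Gamma\sqsubseteq_{\mathscr R}G$. For every fair run from $\Gamma;\Delta_\epsilon$, there is a maximal route $\pi$ of $G$ such that:*

1. *$w_r\preceq\pi{\upharpoonright}r$ for every role $r$;*
2. *for $r\notin F$, we have $w_r=\pi{\upharpoonright}r$, and $T_r(w_r)=\mathsf{end}$ if $w_r$ is finite.*

*Proof.* Say that $r$ is *spent* at a finite route $\pi$ if $r\in F$ and $w_r\preceq\pi{\upharpoonright}r$. A spent role remains spent when $\pi$ is extended. We build a route edge by edge, so that every role $r$ that is not spent satisfies

$$\pi{\upharpoonright}r\preceq w_r\qquad\text{and}\qquad T_r(\pi{\upharpoonright}r)\leqslant G_\pi{\upharpoonright}r.\tag{$*$}$$

Lemma 4.5 applies to any such role, with $u=\pi{\upharpoonright}r$. The empty route satisfies $(*)$, by association and the first claim of Lemma 4.2.

*Extending the route.* Let $\mathrm{unf}(G_\pi)=p\to q:\{N.G_N\}_{N\in A}$, and let $k$ be the number of edges from $p$ to $q$ in $\pi$. We choose $M\in A$ as follows.

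- *$p$ is not spent.* Lemmas 4.2(1a) and 4.5(1) give $M\in A$ with $(\pi{\upharpoonright}p)\cdot q!M\preceq w_p$. Then $M$ is entry $k+1$ of $s(p,q)$.
- *$p$ is spent and $q$ is not.* Since $p\in F$, it is unreliable, so $\mathsf{crash}\in A$ by Lemma 4.2(1b). Take $M=\mathsf{crash}$. As $w_p\preceq\pi{\upharpoonright}p$, the role $p$ sends at most $k$ messages to $q$ in the entire run. Again, $M$ is entry $k+1$ of $s(p,q)$.
- *Both are spent.* Take any $M\in A$.

The view $\pi{\upharpoonright}q$ contains $k$ inputs from $p$. So if $q$ is not spent, Lemmas 4.2(1b) and 4.5(2) give $(\pi{\upharpoonright}q)\cdot p?M\preceq w_q$. Now append the edge $p{\to}q{:}M$ to $\pi$. We have just checked the first half of $(*)$ for $p$ and $q$, and the other views do not change. The second half is Lemma 4.2(1).

*The limit.* Repeating this step yields a maximal route $\pi$. If $r$ is spent at some finite stage, then $r\in F$ and $w_r\preceq\pi{\upharpoonright}r$, as required. Otherwise $r$ satisfies $(*)$ at every stage, so $\pi{\upharpoonright}r\preceq w_r$. If $\pi{\upharpoonright}r$ is infinite, this is an equality. If it is finite, take a finite prefix $\pi'$ of $\pi$ with the same view. The rest of $\pi$ is a maximal route of $G_{\pi'}$ in which $r$ has an empty view. By $(*)$ and Lemma 4.2(2), $T_r(\pi{\upharpoonright}r)=\mathsf{end}$, and hence $w_r=\pi{\upharpoonright}r$. ∎

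### 4.4. Properties by Projection

**Theorem 4.7** (Safety, Deadlock-Freedom, and Liveness [1, Thm. 4.31]). *If $\Gamma\sqsubseteq_{\mathscr R}G$, then $\Gamma;\Delta_\epsilon$ is $\mathscr R$-safe, $\mathscr R$-deadlock-free, and $\mathscr R$-live.*

*Proof.* *Fair paths are live.* Take a fair non-crashing path from a reachable configuration. Together with the transitions leading to it, it forms a fair run. Let $\pi$ be given by Theorem 4.6. Throughout the path, the roles in $F$ have type $\mathsf{stop}$ and unavailable incoming queues.

For (L1), suppose that the $k$-th message sent from $p$ to $q$ is at the head of its queue. The queue is available, so $q\notin F$. Since $w_p\preceq\pi{\upharpoonright}p$, the route has at least $k$ edges from $p$ to $q$. Since $w_q=\pi{\upharpoonright}q$, the role $q$ makes a $k$-th input from $p$. By Lemma 4.4, this input receives the message.

For (L2), a role whose type is an external choice is not in $F$. By Theorem 4.6(2), it can cease to act only at $\mathsf{end}$. It therefore acts again, and its next action is the required input.

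*Safety.* Every configuration starts a fair non-crashing path. To obtain one, visit the roles cyclically, let each take a non-crashing step if it can, and stop if none can. This is fair: an enabled action stays enabled until its role moves, and an enabled reception or detection is that role's only non-crashing action.

Now assume the premise of (S1) or (S2) in a reachable configuration, and take such a path from it. By (L2), $q$ has a next action, which is an input from $p$. In (S1), the head of the queue is unchanged until that input. In (S2), $p$ remains stopped and the queue remains empty. In both cases the input was already enabled at the start, and it is a reception or a detection, respectively. This proves safety, and with it liveness.

*Deadlock-freedom.* If a reachable configuration has no transitions, then the empty path from it is fair. Roles in $F$ have type $\mathsf{stop}$ and unavailable incoming queues. All other roles have type $\mathsf{end}$ by Theorem 4.6(2). Their incoming queues are available, and are empty by (L1). ∎

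## 5. Runtime Global Types

Barwell *et al.* reach their theorem through statements about runtime global types. We now examine those statements.

### 5.1. Runtime Association

Runtime types add two constructs. The receiver of a transmission may be marked as crashed. There is also an *en-route* prefix $p\rightsquigarrow q:N\,\{M.G_M\}_{M\in A}$, where $N\in A$, and its sender may be marked as crashed.

Projection ignores the marks. An en-route prefix projects like a transmission, except that its projection onto $p$ is $G_N{\upharpoonright}p$. A role is *active* in $G$ if it has an unmarked occurrence other than as an en-route sender.

**Definition 5.1** (Runtime Association [1, Defs. 4.15 and 4.19]). For a set $\mathscr C$ of crashed roles, we write $\Gamma;\Delta\sqsubseteq_{\mathscr R}\langle\mathscr C;G\rangle$ if the following hold.

1. $\mathscr C$ contains every marked receiver and no active role.
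2. $\Gamma(r)\leqslant G{\upharpoonright}r$ for active $r$, $\Gamma(r)=\mathsf{stop}$ for $r\in\mathscr C$, and $\Gamma(r)=\mathsf{end}$ otherwise.
3. $\Delta(p,q)=\oslash$ exactly when $q\in\mathscr C$.
4. $\Delta$ *matches* $G$, in the following inductive sense.
   - If $G$ is $\mathsf{end}$ or begins with $\mu$, then all available queues are empty.
   - If $G$ begins with an en-route message $N\neq\mathsf{crash}$ from $p$ to $q$, then $\Delta(p,q)$ begins with $N$. After this entry is removed, $\Delta$ matches every continuation.
   - If $G$ begins with any other prefix from $p$ to $q$, then $\Delta(p,q)$ is empty or unavailable, and $\Delta$ matches every continuation.

In [1], marked receivers must also be unreliable. We do not need this.

### 5.2. Failure of the Step-by-Step Correspondence

The completeness theorem [1, Thm. 4.20] asserts that a global type can match every transition of an associated configuration by a transition with the same label. As printed, it fails even without crashes.

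**Example 5.2.** Let all roles be reliable, and let

$$G=p\to q:\{\ \mathtt a.\ p\to r:\mathtt a.\ \mathsf{end},\quad \mathtt b.\ p\to r:\mathtt b.\ \mathsf{end}\ \}.$$

Start from the projections of $G$, and let $p$ send $\mathtt a$ to $q$. The resulting configuration is associated with

$$G'=p\rightsquigarrow q:\mathtt a\ \{\ \mathtt a.\ p\to r:\mathtt a.\ \mathsf{end},\quad \mathtt b.\ p\to r:\mathtt b.\ \mathsf{end}\ \}.$$

In this configuration, $p$ can send $\mathtt a$ to $r$. The only rule of [1] that could give $G'$ this transition is [GR-Ctx-ii]. That rule requires *every* continuation of the prefix to make the transition, and the continuation $p\to r:\mathtt b.\,\mathsf{end}$ cannot.

The original proofs of all three properties invoke this theorem. In our proof, Theorem 4.6 takes its place.

### 5.3. Properties of Runtime Configurations

The three properties are also asserted for all configurations associated with runtime types [1, Lem. 4.30]. That statement needs two conditions which are implicit in [1].

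**Definition 5.3** (Admissibility). The pair $\langle\mathscr C;G\rangle$ is *admissible* if the sender of every en-route $\mathsf{crash}$ is in $\mathscr C$, and no en-route message other than $\mathsf{crash}$ occurs under a binder $\mu$.

Neither condition can be dropped. Consider the types

$$p\rightsquigarrow q:\mathsf{crash}\,\{\mathtt a.\mathsf{end},\ \mathsf{crash}.\mathsf{end}\}\qquad\text{and}\qquad\mu\mathbf t.\ p\rightsquigarrow q:\mathtt a\,\{\mathtt a.\mathbf t,\ \mathsf{crash}.\mathsf{end}\}.$$

Take $\mathscr C=\emptyset$, $\mathscr R=\{q\}$, and empty queues. Give $p$ the type $\mathsf{end}$ and $q$ its projection. In both cases the configuration is associated with the type, and is deadlocked.

Every pair reachable from a design-time type in the global semantics of [1] is admissible. An en-route $\mathsf{crash}$ is created only by removing its sender, which then enters $\mathscr C$. Other en-route messages are created only after the enclosing binders have been unfolded.

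**Theorem 5.4.** *If $\Gamma;\Delta\sqsubseteq_{\mathscr R}\langle\mathscr C;G\rangle$ and $\langle\mathscr C;G\rangle$ is admissible, then $\Gamma;\Delta$ is $\mathscr R$-safe, $\mathscr R$-deadlock-free, and $\mathscr R$-live.*

*Proof.* By the walk of Section 4, with the initial queue contents placed at the front of the streams. The details are in Appendix B. ∎

## 6. Related Work

**Session Types with Crash-Stop Failures.** The closest work is that of Barwell *et al.* [1, 2]. The model, the statement of Theorem 4.7, and the reading of $\mathsf{crash}$ as a pseudo-message are theirs. Lemma 4.2 collects standard facts about projection, several of which have counterparts in [1]. Our proof differs from theirs in three ways.

1. Their induction follows the execution, and rewrites the global type after each step. Ours follows the global type, and keeps the execution fixed.
2. They handle a crash by removing a role throughout the global type. We pad its streams with $\mathsf{crash}$, and drop its invariant once its history is used up.
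3. They derive each property from operational correspondence. We derive all three from one route.

Suresh and Yoshida [14] translate crash-stop local types into communicating automata in which a crash is broadcast as a message. Our streams rest on a similar idea.

**Proofs by Association.** Operational correspondence through association is developed for failure-free systems by Hou *et al.* [5], and with asynchronous subtyping by Pischke *et al.* [12]. Keskin *et al.* [7] mechanise a synchronous liveness proof of this kind. Masters and Yoshida [10] give general criteria under which a projection guarantees type soundness, deadlock-freedom, and liveness. Lemma 4.2 plays a comparable role here, as the only interface to projection. McDermott and Yoshida [11] take a different approach, and obtain safety and liveness from a denotational model. To our knowledge, none of these works proves the crash-stop theorem.

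**Proofs by Traces.** Majumdar *et al.* [9] prove a projection sound by showing that the roles agree on a path through the unrolled global type. Li *et al.* [8] develop this idea for a complete projection, tracking the global runs that are consistent with each role's view as an execution grows. Theorem 4.6 is a statement of the same kind. Those works treat more general choices, without crashes. What we add is the direct construction of the route from a completed fair run, in a form that accommodates crashes and subtyping and yields liveness.

Describing a network by the complete histories of its channels goes back to Kahn [6]. Using liveness over fair paths as the primary property, from which the others follow, is also established practice; see Ghilezan *et al.* [3].

## 7. Conclusion and Future Work

Every fair run of an associated configuration follows one maximal route of its global type. Crashed roles perform a prefix of their part, and surviving roles perform all of it. One induction proves this, and safety, deadlock-freedom, and liveness follow.

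The argument uses the facts that a receiver waits for a single named sender, and that crashes are detected only after pending messages have been read. We leave open how far it extends to choices among several senders, or to roles that recover from a crash.

## Appendix A. Proofs for Section 4

*Proof of Lemma 4.2.* Here types are terms. The type $G$ is closed, while $H$, $K$, and $S$ may be open.

*Absent roles.* Suppose that $r$ does not occur in $G$. If $G$ is $\mathsf{end}$ or begins with $\mu$, then $G{\upharpoonright}r=\mathsf{end}$ by definition. If $G$ is a transmission, then by induction $G{\upharpoonright}r$ is a merge of copies of $\mathsf{end}$. This proves the first claim.

*Merging.* Write $S\lhd S'$ if $S'$ is obtained from $S$ by deleting zero or more branches of external choices, anywhere in the term. By induction on the definition of $\sqcap$, a merge is related by $\lhd$ to each of its arguments. The relation $\lhd$ is preserved when related closed terms are substituted for a variable. Hence related closed terms unfold in lockstep to related terms with the same head constructor, and so satisfy the clauses of Definition 3.2. A merge of closed types is therefore a subtype of each argument.

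*Unfolding.* Let $G=\mu\mathbf t.H$, and suppose that $U=G{\upharpoonright}r$ is defined. We claim that $H[G/\mathbf t]{\upharpoonright}r$ is defined and denotes the same tree as $U$. If $r$ does not occur in $G$, both are $\mathsf{end}$. Otherwise $U=\mu\mathbf t.(H{\upharpoonright}r)$, and it suffices to show that

$$K[G/\mathbf t]{\upharpoonright}r=(K{\upharpoonright}r)[U/\mathbf t]\qquad\text{whenever $K{\upharpoonright}r$ is defined.}$$

We use induction on $K$. If $\mathbf t$ is not free in $K$, then it is not free in $K{\upharpoonright}r$, and there is nothing to prove. Otherwise there are three cases.

- If $K=\mathbf t$, both sides are $U$.
- If $K=\mu\mathbf t'.K'$, then $K$ is open and $r$ occurs in $K[G/\mathbf t]$. Both projections therefore keep the binder, and the induction hypothesis applies.
- If $K$ is a transmission, apply the induction hypothesis to the continuations that are projected. When these are merged, use also $(S\sqcap S')[U/\mathbf t]=S[U/\mathbf t]\sqcap S'[U/\mathbf t]$. This follows by induction on the merge. Its variable case is $U\sqcap U=U$, which holds because projections contain no $\mathsf{stop}$.

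*Item (1).* By the claim on unfolding, $T\leqslant\mathrm{unf}(G){\upharpoonright}r$. Parts (a) and (b) now follow directly from Definitions 3.1 and 3.2. Part (c) follows from the claim on merging and transitivity.

*Item (2).* Say that a term *starts with a choice* if it is an internal or external choice under zero or more binders. We claim that if $K{\upharpoonright}r$ starts with a choice, then every root-to-leaf path in the finite syntax tree of $K$ passes a transmission involving $r$.

We use induction on $K$. For $\mathsf{end}$ and variables, the premise is false. For $\mu\mathbf t.K'$, the projection of $K'$ starts with a choice. For a transmission involving $r$, the claim is immediate. For any other transmission, $K{\upharpoonright}r\lhd K_M{\upharpoonright}r$ for every continuation $K_M$, so each $K_M{\upharpoonright}r$ starts with a choice.

Every maximal route of $G$ begins with the transmissions on a root-to-leaf path. Under the hypothesis of (2), therefore, $G{\upharpoonright}r$ does not start with a choice. It is closed, guarded, and contains no $\mathsf{stop}$, so it denotes $\mathsf{end}$. Hence $T=\mathsf{end}$. ∎

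## Appendix B. Proofs for Section 5

*Proof of Theorem 5.4.* We give all the changes to Section 4. Throughout, $\Delta$ is the initial queue environment.

*Runs.* Add $\mathscr C$ to $F$. Roles in $\mathscr C$ have empty histories, so they are spent from the start. For $q\notin\mathscr C$, put $\Delta(p,q)$ at the front of $s(p,q)$. Lemmas 4.4 and 4.5 keep their proofs, with these messages counted as sent before the run.

*Routes.* An en-route prefix carrying $N$ has a single edge, leading to $G_N$. This edge contributes $p?N$ to the view of the receiver $q$, and nothing to the view of the sender $p$. For $q\notin\mathscr C$, we have the following fact.

> (Q) On a maximal route, the edges from $p$ to $q$ begin with en-route edges spelling $\Delta(p,q)$. Any later en-route edge from $p$ to $q$ carries $\mathsf{crash}$, and exists only if $p\in\mathscr C$.

To see this, follow the definition of matching along the route, up to the first $\mu$ or $\mathsf{end}$. Each en-route message other than $\mathsf{crash}$ from $p$ to $q$ removes the head of the queue. Every other prefix from $p$ to $q$ requires the queue to be exhausted, and so does the final $\mu$ or $\mathsf{end}$. Admissibility gives the rest.

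*Projection.* We need Lemma 4.2 only for $r\notin\mathscr C$, with "occurs" read as "is active". Under a binder, every en-route sender is in $\mathscr C$. Hence any occurrence of $r$ there is active, and en-route prefixes there project onto $r$ like transmissions. The argument on unfolding is thus unchanged.

The inductions for absent roles and for item (2) gain one case, in which $r$ is an en-route sender. In that case both the projection and the route pass to $G_N$, and the induction hypothesis applies. For item (2), we consider only those paths in the syntax tree that take the branch $N$ at each en-route prefix.

At an en-route prefix, part (1b) holds for the receiver. Every other role $r\notin\mathscr C$ satisfies $T\leqslant G_N{\upharpoonright}r$: by definition if $r$ is the sender, and by merging otherwise.

*The walk.* At an ordinary transmission, choose $M$ as in Theorem 4.6. Its sender is active, so it is not in $\mathscr C$. If it is spent, it therefore crashed during the run and is unreliable, as before. At an en-route prefix, choose $M=N$; the sender's view does not change.

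It remains to check that $M$ is entry $k+1$ of $s(p,q)$ when $q$ is not spent. In that case $q\notin\mathscr C$. Let $d$ be the length of $\Delta(p,q)$, and apply (Q).

- At an ordinary transmission, $k\ge d$, and $\pi{\upharpoonright}p$ contains $k-d$ outputs to $q$. The counts in Theorem 4.6 apply after the first $d$ entries of the stream.
- At an en-route message $N\ne\mathsf{crash}$, the message $N$ is entry $k+1$ of $\Delta(p,q)$.
- At an en-route $\mathsf{crash}$, we have $k\ge d$ and $p\in\mathscr C$. All entries of $s(p,q)$ after the first $d$ are then $\mathsf{crash}$.

The limit argument is unchanged, so the conclusion of Theorem 4.6 holds.

*The properties.* Let $q\notin\mathscr C$. By (Q) and $w_p\preceq\pi{\upharpoonright}p$, the route has an edge from $p$ to $q$ for each message initially in $\Delta(p,q)$, and a further one for each message that $p$ sends to $q$. This is the count needed for (L1). The rest of the proof of Theorem 4.7 applies verbatim. ∎
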